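\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lemme}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cu}{\mathcal{C}_u}
\newcommand{\hs}{\widetilde{h}_*}
\newcommand{\hk}{\mathbf{h}_{\mathrm{kill}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\stackrel{\textnormal{def.}}{=}}
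\newcommand{\Lawz}{\textnormal{(Law$_0$)}}
\renewcommand{\phi}{\varphi}

\title{\normalsize\textbf{A SHORT PROOF OF THE CLUSTER CAPACITY AND ISOMORPHISM THEOREMS FOR GAUSSIAN FREE FIELDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Drewitz, Pr\'evost and Rodriguez about the Gaussian free field on the cable system of an arbitrary transient weighted graph. The theorem states that sign clusters have finite capacity, that this capacity has an explicit law when the clusters are bounded, and that this law is equivalent to a signed isomorphism with random interlacements. We derive all of it from one finite-dimensional Gaussian change of variables, applied on a finite set of points that explores the cluster. The proof uses no loop soup, no earlier isomorphism theorem, no strong Markov property of the field and no approximation by finite graphs. It also shows that the critical level is never positive and finite.
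\end{abstract}

\section{Introduction}

This article concerns the Gaussian free field $\phi$ on the cable system $\tG$ of a transient weighted graph $\G$, and the capacity of the clusters of its excursion sets. Drewitz, Pr\'evost and Rodriguez \cite{DPR} showed that this observable controls both the percolation of the sign clusters of $\phi$ and the validity of a signed isomorphism between $\phi$ and random interlacements. We give a new proof of their main result, Theorem~\ref{T:main} below, in its full generality. The proof consists in completing a square (Lemma~\ref{L:square}) and passing to one limit (Proposition~\ref{P:key}). It also removes a hypothesis from the last part of the theorem.

\medskip
The setting is that of \cite{DPR}. Let $\G=(G,\lambda,\kappa)$ be a connected, locally finite graph, finite or infinite, with symmetric weights $\lambda_{x,y}>0$ on its edges and a killing measure $\kappa:G\to[0,\infty)$. Infinite killing rates are allowed in \cite{DPR}, but all objects are then defined through an equivalent graph with finite $\kappa$, so nothing is lost here. We assume that the chain with jump rates $\lambda$ and killing rates $\kappa$ is transient. The cable system $\tG$ has a segment of length $1/(2\lambda_{x,y})$ for each edge $\{x,y\}$, and a half-open segment $I_x$ of length $1/(2\kappa_x)\in(0,\infty]$ attached to each vertex $x$. The words \emph{bounded} and \emph{compact} refer to the distance $d$ that gives every cable length one.

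Let $X$ be Brownian motion on $\tG$, with law $P_x$ when started at $x$, and let $g$ be its Green function. The process is \emph{killed} if it reaches the open end of some $I_x$. We write $\hk<1$ if this has probability less than one. Under $\P^G$, the field $(\phi_x)_{x\in\tG}$ is continuous, centered and Gaussian with covariance $g$. We denote by $E^{\geq h}(x)$ the cluster (connected component) of $x$ in $E^{\geq h}=\{\phi\geq h\}$, which is empty if $\phi_x<h$, and set
\begin{equation}\label{eq:hstar}
\theta_x(h)\df\P^G\big(E^{\geq h}(x)\text{ is unbounded}\big),\qquad
\hs\df\inf\{h\in\R:\theta_x(h)=0\text{ for all }x\in\tG\}.
\end{equation}
Under $\P^I$, let $\ell_u=(\ell_{x,u})_{x\in\tG}$ be the continuous field of local times of random interlacements at level $u$, and let $\I^u=\{\ell_u>0\}$. We abbreviate $\P=\P^G\otimes\P^I$. Finally, $\Cu$ is the closure of the union of those components of $\{\phi\neq0\}$ that meet $\I^u$, and $\capa(\cdot)$ is the capacity, see Section~\ref{S:prelim}. The theorem relates four conditions:
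\begin{gather}
\text{almost surely, all clusters of $E^{\geq0}$ are bounded;}\tag{Sign}\label{Sign}\\[0.4em]
\capa(F)=\infty\text{ for every closed, connected, unbounded }F\subset\tG;\tag{Cap}\label{Cap}\\[0.4em]
\E\big[e^{-u\capa(E^{\geq h}(x))}1_{\phi_x\geq h}\big]=\P\big(\phi_x\geq\sqrt{2u+h^2}\big)\text{ for all }u\geq0,\ x\in\tG;\tag{Law$_h$}\label{Law}\\[0.4em]
\Big(\phi_x1_{x\notin\Cu}+\sqrt{\phi_x^2+2\ell_{x,u}}\,1_{x\in\Cu}\Big)_{x\in\tG}\stackrel{\text{law}}{=}\big(\phi_x+\sqrt{2u}\big)_{x\in\tG}\text{ for all }u\geq0.\tag{Isom}\label{Isom}
\end{gather}

\begin{The}\label{T:main}
For every transient weighted graph $\G$, the following hold.
\begin{enumerate}[label=\textnormal{\arabic*)}]
\item Almost surely, $\capa(E^{\geq0}(x))<\infty$ for all $x\in\tG$. Hence \eqref{Cap} implies \eqref{Sign}.
\item One has
\[
\hs\leq0\iff\eqref{Sign}\ \Longrightarrow\ \Lawz\iff\eqref{Isom}\iff\eqref{Law}_{h\geq0}.
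\]
If $\hk<1$ and \eqref{Cap} holds, then $\hs=0$ and all these conditions are satisfied.
\item If \eqref{Sign} fails, then $\hs=\infty$. If $\hk<1$, then $\hs\in\{0,\infty\}$.
\end{enumerate}
\end{The}

This is \cite[Theorem 1.1]{DPR}, except that part 3) is proved there under the additional hypothesis \Lawz. Whether $\hs\in(0,\infty)$ can occur is asked in \cite[Remark 6.5]{DPR}, and a negative answer is conjectured in \cite[Section 1]{Pr}. Part 3) confirms this conjecture. In Remark~\ref{R:end} we also note that \Lawz{} does fail on some graphs.

The earlier arguments closest to ours are the following.
\begin{itemize}\setlength{\itemsep}{1pt}
\item Sznitman \cite[Theorem 2.4]{Sz16} proved \eqref{Isom} under \eqref{Sign} and a boundedness assumption on $g$. He combines the strong Markov property of $\phi$ with the unsigned isomorphism of \cite{EKMRS,Sz12,Lu}.
\item In \cite{DPR}, \eqref{Isom} is first obtained on finite graphs from Lupu's coupling with loop soups \cite{Lu}, along the lines of \cite{LST}. Coupled approximations of the free field and of the interlacements then carry it to infinite graphs.
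\item In \cite{DPR2}, the implication $\eqref{Sign}\Rightarrow\eqref{Law}$ is proved again by differentiating in $h$ and using the strong Markov property. Lupu and Werner \cite{LW} and Ding and Wirth \cite{DW} obtained related exact formulas from exploration martingales.
\end{itemize}

Our argument is as follows. Lowering $\phi$ by $h$ on a finite set $L$ multiplies its law by the Cameron--Martin factor
\[
\exp\big(-hM-\tfrac{h^2}{2}\capa(L)\big),\qquad M=\textstyle\sum_{y\in L}e_L(y)\phi_y,
\]
where $e_L$ is the equilibrium measure. This stays true when $L$ is found by exploring the field. We let $L$ fill a positive cluster \emph{from the inside}, so that $M\geq0$. Dropping $M$ then turns \Lawz{} into an inequality valid on every graph, which gives part 1). Equality holds exactly when $M$ tends to zero. This is the case for bounded clusters, because $\phi$ vanishes on their boundary. Next, $\exp(-\frac{h^2}{2}\capa(L))$ is the probability that $\I^{h^2/2}$ avoids $L$. Repeating the computation with a weight $\exp(-\frac12\sum_yV(y)\phi_y^2)$ gives \eqref{Isom}, up to an error that is again controlled by $M$. Part 3) follows from Jensen's inequality.

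Several ingredients are borrowed. The variable $M$ is a discrete form of the exploration martingales of \cite{LW,DW}, and varying the level to produce the capacity is the idea behind \cite{DPR2}. For $L=\varnothing$, Lemma~\ref{L:square} is the classical Gaussian computation behind the unsigned isomorphism \cite{EKMRS,Sz12}; see \cite{ST} for a proof of that identity by a change of variables, and \cite{We} for other uses of such computations to describe sign clusters. Replacing a random set by one with finitely many values is the usual route to strong Markov properties, see \cite[Remark 1.2]{Sz16}. What we add is the form of Lemma~\ref{L:square} with both a weight $V$ and a set $L$, and the observation that one exploration from the inside turns it into the whole theorem.

\medskip
Section~\ref{S:prelim} lists the standard facts that we use. Section~\ref{S:results} splits Theorem~\ref{T:main} into three statements. Section~\ref{S:prep} establishes the key formula, from which the three statements are deduced in Section~\ref{S:proofs}.

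\section{Preliminaries and standard facts}\label{S:prelim}

We rely only on the basic properties of $X$, $\ell_u$ and $\phi$ stated in this section. They come with the construction of these objects, for which see \cite[Sections 2, 3 and 6]{Lu}, \cite[Section 2]{DPR} and \cite[Section 2]{Pr}. We write $\langle a,b\rangle=\sum_ya(y)b(y)$ when $a$ has finite support.

\subsection{The diffusion on a finite set}
Let $S\subset\tG$ be finite and non-empty. The trace $Z$ of $X$ on $S$, that is, $X$ time-changed by the sum of its local times on $S$, is a continuous-time Markov chain with finite lifetime and Green function $g|_{S\times S}$, see \cite[Theorem 6.2.1]{FOT}. Its generator is therefore $-Q$, where
\begin{equation}\label{eq:Q}
Q\df(g|_{S\times S})^{-1}.
\end{equation}
Thus $Z$ jumps from $y$ to $z\neq y$ at rate $c_{y,z}=-Q(y,z)\geq0$, and dies at $y$ at rate $e_S(y)$, where $e_S=Q1\geq0$ is the equilibrium measure of $S$.

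\subsection{Random interlacements and capacity}
Random interlacements \cite{Sz10,Te} at level $u$ form a Poisson process of trajectories. Those that hit a compact set $K$, observed from their entrance in $K$, are copies of $X$ started with intensity $ue_K$, where the equilibrium measure $e_K$ has total mass $\capa(K)$. The capacity of a closed set is the increasing limit of the capacities of its intersections with an exhausting sequence of compact sets. For finite $S$, this means that
\begin{equation}\label{eq:RI}
\begin{array}{l}
(\ell_{y,u})_{y\in S}\text{ is the total occupation time of a Poisson process}\\
\text{of copies of $Z$, started with intensity }ue_S.
\end{array}
\end{equation}
A trajectory accumulates local time at the point where it enters a compact set, and $\I^u$ is open. Hence, for $u>0$ and $F\subset\tG$,
\begin{equation}\label{eq:vacant}
\P^I(\I^u\cap F=\varnothing)=\P^I(\I^u\cap\overline F=\varnothing)=e^{-u\capa(\overline F)}.
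\end{equation}
A trajectory that is not killed visits infinitely many vertices. Its local time is positive along every edge that it crosses, by the Ray--Knight theorem for one-dimensional Brownian motion \cite[Chapter XI]{RY}. Consequently, for $u>0$,
\begin{equation}\label{eq:unbounded}
\text{if $\hk<1$, then $\I^u$ has an unbounded component with positive probability.}
\end{equation}

\subsection{The Gaussian free field}
Given its values on $G$, the field $\phi$ is a Brownian bridge on each edge. On $I_x$ it is a Brownian bridge from $\phi_x$ to $0$ if $\kappa_x>0$, and a Brownian motion if $\kappa_x=0$ (all with variance $2$ per unit length). For $A\subset\tG$, let $\Sigma_h(A)$ be the union of the components of the open set $\{\phi>h\}$ that meet $A$, and let $\Sigma_h(x)=\Sigma_h(\{x\})$. The next lemma is contained in \cite[Lemmas 3.1 and 4.1]{DPR}; we include a direct proof.

\begin{Lemme}\label{L:reg}
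Fix $x\in\tG$ and $h\in\R$. Almost surely, $E^{\geq h}(x)=\overline{\Sigma_h(x)}$, and $E^{\geq0}(x)$ is compact if it is bounded.
\end{Lemme}

\begin{proof}
The minimum of a Brownian bridge has no atom. So almost surely $\phi\neq h$ on $G\cup\{x\}$, and $\min_J\phi\neq h$ for every compact subinterval $J$ of a cable with rational endpoints. Let $y\in E^{\geq h}(x)$, and join $x$ to $y$ by an injective path in $E^{\geq h}$. If $\phi_z=h$ at a point $z\neq y$ of this path, then $z$ lies inside an interval $J$ as above that is contained in the path. This forces $\min_J\phi=h$, which is excluded. Hence $y\in\overline{\Sigma_h(x)}$. The other inclusion is clear.

For the second claim, note that on every cable $I_y$ the field takes negative values arbitrarily close to the open end. A bounded cluster of $E^{\geq0}$ is thus a closed subset of finitely many compact segments.
\end{proof}

\section{Main results}\label{S:results}

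The following three statements hold on every transient weighted graph.

\begin{The}\label{T:cap}
For all $x\in\tG$ and $u>0$,
\begin{equation}\label{eq:ineq}
\E\big[e^{-u\capa(E^{\geq0}(x))}1_{\phi_x\geq0}\big]\geq\P\big(\phi_x\geq\sqrt{2u}\big).
\end{equation}
In particular, $\capa(E^{\geq0}(x))$ is almost surely finite.
\end{The}

\begin{The}\label{T:isom}
The conditions \Lawz, $\eqref{Law}_{h\geq0}$ and \eqref{Isom} are equivalent, and they follow from \eqref{Sign}.
\end{The}

\begin{The}\label{T:dich}
For all $x\in\tG$ and $0<\eps\leq h$,
\begin{equation}\label{eq:theta}
\theta_x(h)\geq\big(\theta_x(0)-\P(0<\phi_x\leq\eps)\big)_+^{h^2/\eps^2}.
\end{equation}
Moreover, $\hs\geq0$ if $\hk<1$.
\end{The}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A cluster of $E^{\geq0}$ is either a single point, or contains a segment and hence a point of a fixed countable dense set. So part 1) follows from Theorem~\ref{T:cap}, since clusters are closed and connected. Clearly \eqref{Sign} implies $\hs\leq0$. If \eqref{Sign} fails, then $\theta_x(0)>0$ for some $x\in G$, because every unbounded cluster contains a vertex. Taking $\eps$ small in \eqref{eq:theta} gives $\theta_x(h)>0$ for all $h>0$, that is, $\hs=\infty$. This proves the first equivalence in 2) and the first claim in 3). The other implications in 2) are Theorem~\ref{T:isom}, and the two claims involving $\hk$ follow from the last sentence of Theorem~\ref{T:dich}.
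\end{proof}

\section{Some preparation}\label{S:prep}

\subsection{A change of variables}
Let $S\subset\tG$ be finite and non-empty, let $L\subset S$, and let $V:S\to[0,\infty)$, which we also regard as a diagonal matrix. With $Z$ the trace of $X$ on $S$, define for $y\in S$
\begin{equation}\label{eq:k}
\begin{split}
k(y)&\df E_y\big[e^{-\int V(Z_t)\,\mathrm{d}t};\ Z\text{ never visits }L\big],\\
e_L^V(y)&\df 1_{y\in L}\Big(e_S(y)+\sum_{z\neq y}c_{y,z}k(z)\Big),
\end{split}
\end{equation}
where the integral runs over the lifetime of $Z$. Then $k=0$ on $L$, and
\begin{equation}\label{eq:FK}
(Q+V)k=e_S-e_L^V.
\end{equation}
Indeed, on $L$ this is the definition of $e_L^V$, and off $L$ it follows by conditioning on the first jump of $Z$. By \eqref{eq:RI} and the exponential formula for Poisson processes,
\begin{equation}\label{eq:poisson}
\E\big[e^{-\langle V,\ell_u\rangle};\ \I^u\cap L=\varnothing\big]=e^{-u\langle e_S,1-k\rangle}.
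\end{equation}
We record two properties of $e_L^V$:
\begin{equation}\label{eq:mono}
0\leq e_L^V\leq e_{L'}^0\text{ on }L'\text{ whenever }L'\subset L,\qquad\text{and}\qquad\langle e_L^0,1\rangle=\capa(L).
\end{equation}
The first holds because $k$ decreases when $L$ or $V$ increases. For the second, take $V=0$. Then \eqref{eq:FK} and $Q1=e_S$ give $\langle e_L^0,1\rangle=\langle e_S,1-k\rangle$, which equals $\capa(L)$ by \eqref{eq:poisson} and \eqref{eq:vacant}.

\begin{Lemme}\label{L:square}
Let $h>0$ and $u=h^2/2$. For every measurable $F:\R^L\to[0,\infty)$,
\begin{equation}\label{eq:square}
\E\Big[F\big((\phi-h)|_L\big)\,e^{-\frac12\langle V,(\phi-h)^2\rangle}\Big]
=\E\Big[F(\phi|_L)\,e^{-\frac12\langle V,\phi^2+2\ell_u\rangle-h\langle e_L^V,\phi\rangle};\ \I^u\cap L=\varnothing\Big].
\end{equation}
\end{Lemme}

\begin{proof}
By \eqref{eq:Q}, the vector $\phi|_S$ has density $Ce^{-\frac12\langle f,Qf\rangle}$ on $\R^S$ for some constant $C$. Since $Q1=e_S$, the left-hand side of \eqref{eq:square} equals $C\int F(f|_L)e^{H(f)}\,\mathrm{d}f$, where
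\[
H(f)=-\tfrac12\langle f,(Q+V)f\rangle-h\langle e_S,f\rangle-u\langle e_S,1\rangle .
\]
Replace $f$ by $f-hk$, which does not change $f|_L$. By \eqref{eq:FK}, and since $\langle e_L^V,k\rangle=0$,
\begin{align*}
H(f-hk)&=H(f)+h\langle e_S-e_L^V,f\rangle-u\langle e_S,k\rangle+2u\langle e_S,k\rangle\\
&=-\tfrac12\langle f,(Q+V)f\rangle-h\langle e_L^V,f\rangle-u\langle e_S,1-k\rangle .
\end{align*}
In view of \eqref{eq:poisson}, integrating gives the right-hand side of \eqref{eq:square}.
\end{proof}

\subsection{Exploring clusters from the inside}\label{S:explore}
Fix a finite non-empty set $B\subset\tG$. Take compact sets $K_n\supset B$, $n\geq1$, each a finite union of segments, whose interiors increase to $\tG$. Let $S_n\subset K_n$ be a finite set containing $B$, $K_n\cap G$ and $\partial K_n$. The components of $K_n\setminus S_n$ are open intervals, which we call \emph{cells}, and the two endpoints of a cell are \emph{neighbors}. Since $\phi$ is uniformly continuous on $K_n$, we can choose $S_n$ so fine that all cells have $d$-length at most $1/n$ and
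\begin{equation}\label{eq:osc}
\P\big(\phi\text{ oscillates by more than $1/n$ on some cell of $K_n\setminus S_n$}\big)\leq2^{-n}.
\end{equation}
We fix one such choice for each $B$, and omit $B$ from the notation.

For $A\subset B$ and $f:\tG\to\R$, let $L_n^A(f)$ be the set of endpoints $y_j$ of all chains $y_0,\dots,y_j$, $j\geq0$, of successive neighbors in $S_n$ such that
\[
y_0\in A\qquad\text{and}\qquad f(y_i)>1/n\text{ for all }i<j.
\]
Thus $A\subset L_n^A(f)=\bigcup_{x\in A}L_n^{\{x\}}(f)$. Such chains never leave $L_n^A(f)$, and so, for $L\subset S_n$,
\begin{equation}\label{eq:stopping}
\text{whether $L_n^A(f)=L$ depends only on $f|_L$.}
\end{equation}

\begin{Lemme}\label{L:explore}
Let $A\subset B$ and $h\geq0$. Almost surely on the event $\{\phi>h\text{ on }A\}$:
\begin{enumerate}[label=\textnormal{\roman*)}]\setlength{\itemsep}{0pt}
\item $L_n^A(\phi-h)\subset\Sigma_h(A)$ for all large $n$;
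\item every open set $O$ that meets $\Sigma_h(A)$ meets $L_n^A(\phi-h)$ for all large $n$.
\end{enumerate}
\end{Lemme}

\begin{proof}
By \eqref{eq:osc} and the Borel--Cantelli lemma, for large $n$ the field oscillates by at most $1/n$ on every cell. If $\phi_y-h>1/n$, then $\phi>h$ on the closed cells adjacent to $y$. Induction along a chain gives i).

For ii), take a compact non-degenerate segment $J\subset O\cap\Sigma_h(A)$, and join it to $A$ by a path in $\Sigma_h(A)$. Let $\Gamma$ be the union of $J$ and this path. For large $n$, we have $\Gamma\subset K_n$ and $\phi-h>1/n$ on $\Gamma$, and $J$ contains a point $y\in S_n$. An injective path in $\Gamma$ from $A$ to $y$ visits successive neighbors in $S_n$, whence $y\in L_n^A(\phi-h)$.
\end{proof}

\subsection{The key formula}
For $A\subset B$ and $V\geq0$ supported on $B$, define
\begin{equation}\label{eq:M}
M_n^{A,V}\df\big\langle e^V_{L_n^A(\phi)},|\phi|\big\rangle\geq0,\qquad M_n^x\df M_n^{\{x\},0},
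\end{equation}
where \eqref{eq:k} is used with $S=S_n$. These variables do not depend on any level $h$. Since $L_n^A(\phi)$ is the union of the sets $L_n^{\{x\}}(\phi)$, $x\in A$, the inequality in \eqref{eq:mono} yields
\begin{equation}\label{eq:subadd}
M_n^{A,V}\leq\sum_{x\in A}M_n^x.
\end{equation}

\begin{Prop}\label{P:key}
Let $h>0$, $u=h^2/2$, $A\subset B$, let $V\geq0$ be supported on $B$, and let $O\subset\tG$ be open. Then
\begin{equation}\label{eq:key}
\begin{split}
&\E\Big[e^{-\frac12\langle V,(\phi-h)^2\rangle};\ \phi>h\text{ on }A,\ \Sigma_h(A)\cap O=\varnothing\Big]\\
&\quad=\lim_{n\to\infty}\E\Big[e^{-\frac12\langle V,\phi^2+2\ell_u\rangle-hM_n^{A,V}};\ \phi>0\text{ on }A,\ \Sigma_0(A)\cap(O\cup\I^u)=\varnothing\Big].
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
Write $L_n=L_n^A$. For $L\subset S_n$, the indicator function of $\{L_n(f)=L,\ f>0\text{ on }L,\ L\cap O=\varnothing\}$ is a function of $f|_L$, by \eqref{eq:stopping}. Apply Lemma~\ref{L:square} to it with $S=S_n$, and sum over $L$. This gives
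\begin{align*}
&\E\Big[e^{-\frac12\langle V,(\phi-h)^2\rangle};\ \phi>h\text{ on }L_n(\phi-h),\ L_n(\phi-h)\cap O=\varnothing\Big]\\
&\quad=\E\Big[e^{-\frac12\langle V,\phi^2+2\ell_u\rangle-hM_n^{A,V}};\ \phi>0\text{ on }L_n(\phi),\ L_n(\phi)\cap(O\cup\I^u)=\varnothing\Big].
\end{align*}
Now use Lemma~\ref{L:explore} at the levels $h$ and $0$, recalling that $A\subset L_n$ and that $O\cup\I^u$ is open. Almost surely, the indicator functions of the two events above agree with those in \eqref{eq:key} for all large $n$. The other factors lie in $[0,1]$, so dominated convergence concludes the proof.
\end{proof}

Take $V=0$ and $A=\{x\}$ in \eqref{eq:key}, and integrate out $\I^u$ using \eqref{eq:vacant} and Lemma~\ref{L:reg}. For $h>0$ and open $O$, we obtain
\begin{equation}\label{eq:one}
\P\big(\phi_x>h,\ \Sigma_h(x)\cap O=\varnothing\big)=\lim_{n\to\infty}\E\big[D_n(h);\ \Sigma_0(x)\cap O=\varnothing\big],
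\end{equation}
where
\[
D_n(h)\df\exp\big(-hM_n^x-\tfrac{h^2}{2}\capa(E^{\geq0}(x))\big)1_{\phi_x>0}.
\]
In particular, for $O=\varnothing$,
\begin{equation}\label{eq:mass}
\P(\phi_x>h)=\lim_{n\to\infty}\E[D_n(h)].
\end{equation}

\section{Proofs of Theorems~\ref{T:cap}, \ref{T:isom} and \ref{T:dich}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
Since $M_n^x\geq0$, \eqref{eq:ineq} follows from \eqref{eq:mass} with $h=\sqrt{2u}$. Letting $u\downarrow0$ gives $\P(\capa(E^{\geq0}(x))<\infty,\ \phi_x\geq0)\geq\frac12$. As $\P(\phi_x\geq0)=\frac12$ and the cluster is empty when $\phi_x<0$, its capacity is almost surely finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:isom}]
We compare each condition with the following one:
\begin{equation}\label{eq:van}
M_n^x1_{\phi_x>0}\to0\text{ in probability, for every finite $B$ and every }x\in B.
\end{equation}

\emph{Step 1: \Lawz{} is equivalent to \eqref{eq:van}.} By \eqref{eq:mass}, for $h>0$ and $u=h^2/2$,
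\[
\E\big[e^{-u\capa(E^{\geq0}(x))}1_{\phi_x\geq0}\big]-\P(\phi_x\geq h)
=\lim_{n\to\infty}\E\big[(1-e^{-hM_n^x})\,e^{-u\capa(E^{\geq0}(x))}1_{\phi_x>0}\big].
\]
The capacity is finite by Theorem~\ref{T:cap}. Hence the limit is zero if and only if $M_n^x1_{\phi_x>0}\to0$ in probability.

\medskip
\emph{Step 2: \eqref{Sign} implies \eqref{eq:van}.} Work on $\{\phi_x>0\}$ and write $L_n=L_n^{\{x\}}(\phi)$. By Lemma~\ref{L:reg}, $E^{\geq0}(x)$ is compact. By Lemma~\ref{L:explore}, for large $n$ it contains $L_n$, and it lies in the interior of $K_n$. Let $y\in L_n$ satisfy $\phi_y>1/n$. All neighbors of $y$ belong to $L_n$. Moreover, $X$ started at $y$ hits one of them before it can reach another point of $S_n$ or leave $K_n$. So $e_{S_n}(y)=0$ and $c_{y,z}=0$ for $z\notin L_n$, and \eqref{eq:k} gives $e^0_{L_n}(y)=0$. Thus $e^0_{L_n}$ is carried by points where $0\leq\phi\leq1/n$, and by \eqref{eq:mono},
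\[
M_n^x\leq\tfrac1n\capa(L_n)\leq\tfrac1n\capa(E^{\geq0}(x))\longrightarrow0.
\]

\medskip
\emph{Step 3: \Lawz{} is equivalent to $\eqref{Law}_{h\geq0}$.} Assume \Lawz, and let $h,v>0$. By Step 1, \eqref{eq:one} becomes
\[
\P\big(\phi_x>h,\ \Sigma_h(x)\cap O=\varnothing\big)=\E\big[e^{-\frac{h^2}{2}\capa(E^{\geq0}(x))};\ \phi_x>0,\ \Sigma_0(x)\cap O=\varnothing\big].
\]
Average this over $O$, distributed as $\I^v$ and independent of $\phi$. By \eqref{eq:vacant}, Lemma~\ref{L:reg} and \Lawz,
\[
\E\big[e^{-v\capa(E^{\geq h}(x))}1_{\phi_x\geq h}\big]=\E\big[e^{-(v+\frac{h^2}{2})\capa(E^{\geq0}(x))}1_{\phi_x\geq0}\big]=\P\big(\phi_x\geq\sqrt{2v+h^2}\big).
\]
The case $v=0$ and the converse implication are trivial.

\medskip
\emph{Step 4: \Lawz{} is equivalent to \eqref{Isom}.} There is nothing to prove for $u=0$, so let $u>0$ and $h=\sqrt{2u}$. The set $\Cu$ does not change when $\phi$ is replaced by $-\phi$. Hence \eqref{Isom} at level $u$ says that
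\[
\psi_x\df\phi_x1_{x\notin\Cu}-\sqrt{\phi_x^2+2\ell_{x,u}}\,1_{x\in\Cu},\qquad x\in\tG,
\]
has the law of $\phi-h$. Almost surely $\{\phi\neq0\}$ is dense, so that $\I^u\subset\Cu$. A point $x$ with $\phi_x\neq0$ belongs to $\Cu$ if and only if its component in $\{\phi\neq0\}$ meets $\I^u$. It follows that $\psi$ is continuous, and that
\begin{equation}\label{eq:psi}
\psi^2=\phi^2+2\ell_u,\qquad\{\psi_x>0\}=\{\phi_x>0,\ \Sigma_0(x)\cap\I^u=\varnothing\}.
\end{equation}

If \eqref{Isom} holds, then $\P(\psi_x>0)=\P(\phi_x>h)$. By \eqref{eq:psi}, \eqref{eq:vacant} and Lemma~\ref{L:reg}, this is \Lawz.

Conversely, assume \Lawz{} and fix a finite set $B$. Let $A\subset B$ and let $V\geq0$ be supported on $B$. By Step 1 and \eqref{eq:subadd}, $M_n^{A,V}\to0$ in probability on $\{\phi>0\text{ on }A\}$. In view of \eqref{eq:psi}, formula \eqref{eq:key} with $O=\varnothing$ therefore reads
\[
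\E\big[e^{-\frac12\langle V,(\phi-h)^2\rangle};\ \phi-h>0\text{ on }A\big]=\E\big[e^{-\frac12\langle V,\psi^2\rangle};\ \psi>0\text{ on }A\big].
\]
For a random vector $f\in\R^B$, the quantities $\E[e^{-\frac12\langle V,f^2\rangle};\ f>0\text{ on }A]$ determine the joint law of $f^2$ and of the set $\{f>0\}$, by uniqueness of Laplace transforms and inclusion--exclusion in $A$. They thus determine the law of $f$. So $\psi|_B$ and $(\phi-h)|_B$ have the same law for every finite $B$, which is \eqref{Isom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dich}]
Let $U$ be the event that $\Sigma_0(x)$ is unbounded, so that $\P(U)=\theta_x(0)$ by Lemma~\ref{L:reg}. Subtracting \eqref{eq:one} with $O=\{y:d(x,y)>R\}$ from \eqref{eq:mass} gives
\[
\P\big(\Sigma_h(x)\cap O\neq\varnothing\big)\geq\limsup_{n\to\infty}\E[D_n(h)1_U].
\]
The left-hand side tends to $\theta_x(h)$ as $R\to\infty$. Let $p=h^2/\eps^2\geq1$. Since $p\eps\geq h$ and $M_n^x\geq0$, we have $D_n(h)\geq D_n(\eps)^p$. By Jensen's inequality, $\E[D_n(h)1_U]\geq\E[D_n(\eps)1_U]^p$. Finally, $D_n(\eps)\leq1_{\phi_x>0}$ and $U\subset\{\phi_x>0\}$, so by \eqref{eq:mass},
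\[
\E[D_n(\eps)1_U]\geq\P(U)-\E\big[1_{\phi_x>0}-D_n(\eps)\big]\longrightarrow\theta_x(0)-\P(0<\phi_x\leq\eps).
\]
This proves \eqref{eq:theta}.

For the last claim we use the argument of \cite{Lu}. Let $h>0$ and $u=h^2/2$. Lemma~\ref{L:square} with $L=\varnothing$ shows that the continuous fields $(\phi-h)^2$ and $\phi^2+2\ell_u$ have the same law. If $\hk<1$, then by \eqref{eq:unbounded} the set $\{\phi\neq h\}$ has an unbounded component with positive probability. The same is then true of $\{\phi>h\}$ or of $\{\phi<h\}$. The first set is contained in $\{\phi>-h\}$, and the second has the law of $\{\phi>-h\}$. Hence $\hs\geq-h$ for all $h>0$.
\end{proof}

\begin{Rk}\label{R:end}
\begin{enumerate}[label=\arabic*)]
\item The inequality \eqref{eq:ineq} can be strict, which answers the other question in \cite[Remark 6.5]{DPR}. We use one of the trees with geometric weights studied in \cite{Pr} and \cite{Mo}. Every vertex has four children, the edges from generation $n$ to generation $n+1$ have weight $2^{-n}$, and $\kappa\equiv0$. Let $o$ be the root and $y$ a vertex of generation $n$. By spherical symmetry, $g(o,y)=\sum_{j\geq n}2^j4^{-j-1}=2^{-n-1}$. The edges at $y$ have total weight at most $6\cdot2^{-n}$, so $\capa(\{y\})=1/g(y,y)\leq6\cdot2^{-n}$. By \cite[Propositions 2.1 and 5.2]{Lu}, the vertices $o$ and $y$ lie in the same component of $\{\phi\neq0\}$ with probability
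\[
\frac2\pi\arcsin\frac{g(o,y)}{\sqrt{g(o,o)g(y,y)}}\leq C2^{-3n/2}.
\]
An interlacement trajectory can reach the cables attached to $y$ only through a vertex adjacent to $y$, so their union has capacity at most $C2^{-n}$. By subadditivity,
\[
\E\big[\capa(E^{\geq0}(o))\big]\leq C\sum_{n\geq0}4^n\,2^{-3n/2}\,2^{-n}<\infty .
\]
On the other hand, \Lawz{} would give $u\,\E[\capa(E^{\geq0}(o))]\geq\P(0\leq\phi_o<\sqrt{2u})$, and the right-hand side is of order $\sqrt u$ as $u\downarrow0$. So \Lawz{} and \eqref{Isom} fail on this tree.
\item We do not know whether there is a graph on which \Lawz{} holds and \eqref{Sign} fails.
\end{enumerate}
\end{Rk}

\end{document}
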